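\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Rp}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Os}{\Omega^{\mathrm{spin}}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{The stable classification of broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homotopic broken Lefschetz fibrations of a closed oriented 4-manifold are known to be related by a list of moves that create, destroy and reconnect the singular set. This paper classifies them under isotopy and a single stabilization, the flip. Two fibrations with nonempty round locus become isotopic after stabilization if and only if they are homotopic and their Jacobians are homotopic as transverse sections of the bundle of self-dual forms. All values of these invariants occur, and connected fibers can be kept connected. As an application, Williams' conjecture that homotopic simplified fibrations are related by ``flip and slip'' holds, up to isotopy, exactly when the fundamental group is cyclic and $b_1+b^+$ is even.
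\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Auroux, Donaldson and Katzarkov \cite{ADK} introduced broken Lefschetz fibrations in order to carry Lefschetz's description of a 4-manifold beyond the symplectic category. Every homotopy class of maps from a closed oriented 4-manifold to the sphere contains one \cite{S,B2,L}. Any attempt to extract invariants from them, Perutz's \cite{P1} being the best known, must therefore explain how two such fibrations are related. Lekili \cite{L} gave a list of moves, Williams \cite{W1} proved that it is complete within a homotopy class, and Gay and Kirby \cite{GK} showed that the fibers can be kept connected. These theorems allow the singular set to be changed at will. For Heegaard splittings one has a sharper answer, namely uniqueness up to a single stabilization, and Williams conjectured the analogous statement for simplified broken fibrations \cite[Conjecture 1]{W1}. The uniqueness theorem he later obtained for them uses four moves, two of which cut and rejoin the round locus \cite{W2,BeH}.

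This paper determines what survives stabilization. Besides its homotopy class, a broken fibration has one more piece of homotopy data, a transverse section of the bundle $\Lambda^+$ that vanishes along the round locus. Theorem \ref{T} states that these two invariants classify broken fibrations with nonempty round locus up to isotopy and stabilization, and that they can be prescribed arbitrarily. The second invariant can be computed by spin bordism. For simplified fibrations of a simply connected manifold, each homotopy class contains one stable class if $b^+$ is even and two if $b^+$ is odd. So the conjecture holds for $S^4$, and fails for $\C P^2$ and the K3 surface. Isotopy here means a path of broken Lefschetz fibrations, along which the critical values may cross, as in \cite{W1}.

The closest earlier result is the existence theorem of Baykur and Saeki \cite{BS}, who realize a prescribed round locus with prescribed local models. It does not address uniqueness. The proof below starts from the theorems of Williams and of Gay and Kirby, and then cancels all births and merges. Its tool is surgery on the singular set along an arc. That idea goes back to Levine \cite{Lev} and Eliashberg \cite{E}; the role of framings was studied by Behrens and Hayano \cite{BeH}, and Perutz \cite{P2} used similar thin surgeries for near-symplectic forms. The new points are that, stably, every merge and every birth is such a surgery in both directions, and that the result of a sequence of surgeries depends only on the spin bordism class of the surface it traces out.

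\section{Moves and formal data}\label{calc}
Throughout, $M$ is a closed, connected, oriented smooth 4-manifold, and $z=x+iy$, $w=u+iv$ are coordinates on $\R^4$.

\subsection{Catalog of moves}\label{moves}
For a function $g$ on an open subset of the plane, put
\begin{equation}\label{model}
F_g(z,w)=\bigl(x,\ g(x,y)+\Rp w^2\bigr),\qquad h=\partial_yg .
\end{equation}
The critical set of $F_g$ is $\{h=0,\ w=0\}$. The choices $g=y^2$ and $g=y^3+xy$ give the indefinite \emph{fold} and \emph{cusp}. A \emph{Lefschetz point} has the oriented model $z^2+w^2$.

A \emph{broken Lefschetz fibration} is a map $f:M\to S^2$ whose critical points are folds and Lefschetz points. Its folds form the \emph{round locus} $Z$. An \emph{isotopy} is a smooth path of broken Lefschetz fibrations in which the Lefschetz charts vary smoothly. A map with only folds and cusps is a \emph{wrinkled fibration}. A map is \emph{fiber-connected} if $F\setminus Z$ is connected for every fiber $F$. For a generic map or a generic path of maps, this is the same as asking that all regular fibers be connected.

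The \emph{birth}, \emph{merge} and \emph{flip} are the families \eqref{model} with
\[g=y^3+3(x^2-t)y,\qquad g=y^3+3(t-x^2)y,\qquad g=y^4-ty^2+xy .\]
A \emph{deformation} is a generic path of maps made of these moves, their inverses, and paths of wrinkled fibrations; see \cite{L}. The following is the starting point.

\begin{thm}[\cite{W1,GK}]\label{input}
Every homotopy class of maps $M\to S^2$ contains a fiber-connected wrinkled fibration. Homotopic wrinkled fibrations are joined by a deformation, which can be taken fiber-connected if its ends are.
\end{thm}

Lekili's \emph{wrinkle} $z^2+\epsilon\bar z+w^2$ opens a Lefschetz point into a circle with three cusps. His \emph{unsinking} move takes place in a ball, and trades a cusp for a Lefschetz point and a fold arc with embedded image. Up to cutoffs, it is the family
\begin{equation}\label{sink}
(z,w)\mapsto \bigl(\tfrac13x^3+bx-y^2\bigr)+2i(x-1)y+w^2,
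\end{equation}
with $b$ decreasing from $1$ to $-1$. The critical set is
\[\{w=0,\ (x^2+b)(x-1)+2y^2=0\}.\]
A single merge at $b=0$ splits off a circle, and an inverse wrinkle removes it at $b=-1$. The inverse move, \emph{sinking}, is possible whenever the vanishing cycles of a Lefschetz point and a fold meet transversely in one point \cite{L}. A Lefschetz critical value can always be \emph{pushed} across a fold to the side of higher genus \cite{B1}.

\begin{df}
A \emph{stabilization} of a broken Lefschetz fibration is a flip at a point of the round locus, followed by unsinking the two new cusps. Two fibrations are \emph{stably isotopic} if they become isotopic after finitely many stabilizations of each.
\end{df}

\subsection{The section of a fibration}
Let $E=\Lambda^+$ be the bundle of self-dual 2-forms. Projection identifies the bundles of different metrics, so any convenient metric may be used. If $\sigma$ is an area form on $S^2$, let $s(f)$ be the self-dual part of $f^*\sigma$. It vanishes exactly at the critical points of $f$. For the model \eqref{model}, in the frame given by $dx\wedge dy$, $dx\wedge du$, $dx\wedge dv$,
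\begin{equation}\label{smodel}
s(F_g)=(h,\,2u,\,-2v).
\end{equation}
Thus $s(f)$ is transverse to zero along folds and cusps and during a flip, but not at the moment of a birth or merge. Near a Lefschetz point, $s(f)$ is a nonnegative multiple of the K\"ahler form, and we remove its zero by making the multiple positive. Then $s(f)$ is a transverse section with zero set $Z$.

\begin{df}
Two transverse sections of $E$ are \emph{regularly homotopic} if they are joined by a path of transverse sections. Let $\F(M)$ be the set of regular homotopy classes of transverse sections with nonempty zero set.
\end{df}

\begin{thm}\label{T}
The assignment $f\mapsto([f],[s(f)])$ is a bijection from the set of stable isotopy classes of broken Lefschetz fibrations of $M$ with nonempty round locus to $[M,S^2]\times\F(M)$. Every class has a fiber-connected member. Two fiber-connected members of a class are, after stabilization, isotopic through fiber-connected fibrations.
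\end{thm}

\subsection{The zero surface of a homotopy}\label{zero}
The bundle $TM\oplus E$ has a canonical spin structure, because the corresponding homomorphism $SO(4)\to SO(7)$ is trivial on $\pi_1$. So does $E\oplus E$. If a transverse section of $E$ over $M\times[0,1]^n$ has zero set $Y$, then $TY\oplus E\cong TM\oplus\R^n$, and adding $E$ to both sides gives $Y$ a spin structure.

In particular, a generic homotopy between two transverse sections has a \emph{zero surface}, which is a spin surface with a map to $M$. Any two homotopies with the same ends are homotopic. Their zero surfaces are therefore spin bordant over $M$, relative to the boundary.

\begin{df}
Transverse sections $s_0,s_1$ are \emph{matched} if this bordism class contains a union of annuli, each running from a zero circle of $s_0$ to a zero circle of $s_1$.
\end{df}

This is an equivalence relation, and regularly homotopic sections are matched. The converse, for nonempty zero sets, is part of Proposition \ref{main} below.

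\section{Proof of the main theorem}\label{pf}
It is convenient to work in a larger class of maps. Call a critical point of $f$ \emph{indefinite} if $df$ has rank one and the Hessian on $\ker df$ takes both signs. Near such a point $f$ has the form \eqref{model}, by the Morse lemma with parameters. We always assume that the functions $g(x,\cdot)$ have no critical points of infinite order. This fails only in infinite codimension, so it can be arranged in all the families below by a small perturbation.

A \emph{fibration} is a map whose critical points are Lefschetz or indefinite, and for which $s(f)$ is transverse. Away from the Lefschetz points this is an open condition on the 2-jet. A \emph{regular homotopy} is a smooth path of fibrations in which the Lefschetz charts vary smoothly. Fibrations are \emph{equivalent}, written $f\sim f'$, if they are related by regular homotopies, sinkings and unsinkings.

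The argument treats fibrations and transverse sections together, and a \emph{structure} $\theta$ is one or the other. For sections, $\sim$ means regular homotopy and $s(\theta)=\theta$. The zero set of $s(\theta)$ is $Z(\theta)$. A structure \emph{is a model} in a chart if it is given there by \eqref{model} or \eqref{smodel}.

\begin{lemma}\label{stab}
Equivalent fibrations have matched sections. Two broken Lefschetz fibrations are equivalent if and only if they are stably isotopic.
\end{lemma}
\begin{proof}
For the first claim, only unsinking needs attention. For the wrinkle, $s$ is, up to constant factors,
\[(4|z|^2+4|w|^2-\epsilon^2,\ \epsilon w)\in\R\oplus\C .\]
Increasing the first component by a constant shrinks the zero circle along a disk, and leads to the section assigned to the Lefschetz point. So the zero surface of \eqref{sink} is a strip with a disk attached by one band. This is again a strip.

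Stably isotopic fibrations are clearly equivalent. Conversely, a generic regular homotopy passes only through flips, since births and merges violate transversality. Unsink each cusp in a small ball that moves with it. Flips then become stabilizations, while sinkings and the intervals between moves become isotopies. So equivalent broken Lefschetz fibrations are related by isotopies, stabilizations and their inverses. A stabilization can be made small, slid along the round locus, and carried along any isotopy. Hence any two stabilizations of a fibration have, up to isotopy, a common stabilization, and the inverse moves can be eliminated.
\end{proof}

\begin{prop}\label{main}
Let $\theta_0,\theta_1$ be two transverse sections, or two homotopic fibrations, with nonempty zero sets. If $s(\theta_0)$ and $s(\theta_1)$ are matched, then $\theta_0\sim\theta_1$.
\end{prop}

The proof has three parts. Section \ref{surgery} defines surgery on a structure along an arc. Section \ref{walls} shows that births and merges are surgeries. Section \ref{removal} cancels the surgeries.

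\subsection{Local modifications}\label{local}
Two kinds of modification are used.

First, suppose $\theta$ is a model on $U\times D$, where $D$ is a disk in the $w$-plane. Fix a cutoff function $\chi$ on $D$ equal to $1$ near $0$. For a compactly supported function $\delta$ on $U$, define $\theta^\delta$ by replacing $g$ with $g+\chi\delta$, or for a section $h$ with $h+\chi\,\partial_y\delta$. If $\delta$ is $C^0$-small, the $w$-derivative of $\Rp w^2$ dominates that of $\chi\delta$ on the support of $d\chi$. The zero set in the chart is then
\[\{h+\partial_y\delta=0,\ w=0\},\]
and $\theta^\delta$ is transverse there exactly when $0$ is a regular value of $h+\partial_y\delta$. No bound on the derivatives of $\delta$ is needed. Any two cutoffs give regularly homotopic results once $\delta$ is small enough.

The second is Gromov's local flexibility lemma, in the form proved by B\"ar and Hanke \cite{BaH}.
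\begin{quote}
Let $\theta$ solve an open differential relation of order $r$, and let $K$ be a closed set. Consider a path of germs of solutions along $K$ that starts at $\theta$ and has constant $(r-1)$-jet along $K$. Then it extends to a path of global solutions, equal to $\theta$ outside any given neighborhood of $K$.
\end{quote}
This holds with compact parameters, and nothing is changed where the path of germs is constant. We apply it along an arc, with $r=1$ to a section, and with $r=2$ to the second component of a fibration.

\begin{lemma}\label{conn}
Let $f$ be a fiber-connected map whose critical points are Lefschetz or indefinite. Let $K$ be the union of the indefinite points and an arc on which $f$ is an immersion. Let $f'$ be a map with the same kinds of critical points, equal to $f$ near the Lefschetz points. Then $f'$ is fiber-connected, provided that
\begin{itemize}
\item it is sufficiently $C^0$-close to $f$, and sufficiently $C^1$-close outside a small enough neighborhood of $K$;
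\item on a fixed neighborhood of each point of $K$, the function $x\circ f'$ is $C^1$-close to $x\circ f$, where $x$ is a local coordinate on $S^2$ making $x\circ f$ a submersion.
\end{itemize}
\end{lemma}
\begin{proof}
A fiber $F$ of $f$ meets $K$ in finitely many points, and is a cone near each. Removing small balls around them leaves a connected set, which persists in the nearby fibers of $f'$. The rest of such a fiber lies in the balls. In each ball it is a level set of a function on a 3-ball $\{x\circ f'=\mathrm{const}\}$, and this function has no local extrema. Suppose some component of the regular part of the level set did not reach the boundary. Its closure would be a mod 2 cycle, and would enclose a local extremum. So there is no such component. Compactness of $S^2$ finishes the proof.
\end{proof}

The lemma is uniform in compact families. Every step below is a small perturbation, a change of the second component in an arbitrarily thin neighborhood of an arc, or a birth, flip, sinking, unsinking or push. Lemma \ref{conn} covers the first two, and the others keep fibers connected by their local models. So if the given fibrations are fiber-connected, all fibrations constructed from them are too. This will not be mentioned again.

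\subsection{Surgery along an arc}\label{surgery}
Let $I$ be a segment of the $x$-axis, say $[-1,1]$. Call a function $k(x)$ a \emph{hump} if it has simple zeros at the ends of $I$, is positive between them, and has only one critical point there, which is nondegenerate. A \emph{band} for $\theta$ is an oriented chart along an embedded arc, identified with $I$, in which $\theta$ is a model and $k(x)=h(x,0)$ is a hump. For a fibration, the chart in the target may be an immersion.

Choose a compactly supported function $\Gamma$ such that $\Gamma'(0)=2\max k$ is a nondegenerate maximum, and $\Gamma'$ has no other critical point where it is positive. Its shape is fixed once and for all. Let $\beta(x)$ be a cutoff function equal to $1$ near $I$ and nonincreasing in $|x|$. For small $\epsilon>0$ put
\[\delta=-\epsilon\,\beta(x)\,\Gamma(y/\epsilon).\]
\emph{Surgery} along the band $b$ is the passage from $\theta$ to $\theta[b]=\theta^\delta$.

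To see its effect, consider $\theta^{r\delta}$ for $r\in[0,1]$. In the variable $\eta=y/\epsilon$, the function $h+r\partial_y\delta$ converges smoothly to
\[k(x)-r\beta(x)\Gamma'(\eta)\]
as $\epsilon\to0$. Over $I$, this has a critical zero only at the top of the hump, with $\eta=0$ and $r=1/2$, and that point is a nondegenerate saddle. At a zero with $x>1$ we have $\Gamma'<0$, so the $x$-derivative is negative. The case $x<-1$ is symmetric. Hence the path $\theta^{r\delta}$ is regular except for one saddle, and its zero surface is $Z\times[0,1]$ with a 1-handle attached along $I$. Call this spin surface the \emph{trace} of $b$. Up to regular homotopy, $\theta[b]$ is independent of the choices, and surgery can be performed in families.

Given an arc with distinct endpoints on $Z(\theta)$, the spin structure of $Z(\theta)$ extends in two ways over a 1-handle attached along the arc. Call such an extension a \emph{framing}. A band is a framed arc, by means of its trace.

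\begin{lemma}\label{arcs}
\begin{enumerate}
\item[(a)] After a small perturbation of the arc, and a regular homotopy supported near it, every framed arc becomes a band.
\item[(b)] Let $\theta_t$ be a regular homotopy, and let $b_0,b_1$ be bands for $\theta_0,\theta_1$. Suppose they are homotopic through framed arcs with distinct endpoints on $Z(\theta_t)$. Then $\theta_0[b_0]\sim\theta_1[b_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an arc \emph{admissible} if it is embedded, meets $Z$ only at its ends, and is not tangent to $Z$ there. For a fibration $f$, require also that it avoid the Lefschetz points and that $f$ immerse it. Generic arcs are admissible.

\emph{Step 1: germs along an arc.} Given a hump $k$, there are coordinates along an admissible arc in which it is $I$ and
\[f=\bigl(x,\ k(x)y+q_x+O(3)\bigr)\qquad\text{or}\qquad s=\bigl(k(x)+O(1),\ \ell_x+O(2)\bigr).\]
Here orders refer to $(y,u,v)$, each $q_x$ is a quadratic form in these variables, and each $\ell_x:\R^3\to\R^2$ is linear. Whether such a germ is a structure is decided at $x=\pm1$. For a section, $\ell_{\pm1}$ must lie in the space of surjections, which is homotopy equivalent to $SO(3)$. For a fibration, $q_{\pm1}$ must lie in
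\[Q=\{q:\ q\text{ takes both signs, and }\partial_uq,\partial_vq\text{ are linearly independent}\}.\]

Let $Q_0\subset Q$ consist of the forms whose restriction to the $w$-plane is nondegenerate and indefinite. It retracts onto the circle of forms $\Rp(e^{i\phi}w^2)$. A degenerate form in $Q$ has its kernel transverse to the $w$-plane, so it lies in $Q_0$. The nondegenerate forms in $Q$ make up two disjoint open sets, each homotopy equivalent to $\R P^2$. Each meets $Q_0$ in a set homotopy equivalent to the circle, which is included in $\R P^2$ as $\R P^1$. Hence $Q$ is connected, and $\pi_1(Q)=\Z/2$ is generated by $Q_0$. The map $q\mapsto(\partial_uq,\partial_vq)$, which computes $\ell$ for $s(f)$, takes this generator to the generator of $\pi_1(SO(3))$.

For sections, let $Q=Q_0$ be the space of surjections, and read $\ell$ for $q$ in what follows. A germ with $q_x\in Q_0$ for all $x$ is a band, by the Morse lemma with parameters. For a section, one takes the last two components as coordinates and deforms the first to be independent of them. Conversely, every band has $q_x\in Q_0$.

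A \emph{connecting path} is a path in $Q$ from $q_{-1}$ to $q_1$. Homotope one into $Q_0$, letting its ends move. Since $q_x$ is unconstrained for $|x|<1$, the motion of the ends extends to a path of germs, at the end of which $q_x$ is the homotoped path. Local flexibility realizes this by a regular homotopy, and the arc becomes a band. There are two homotopy classes of connecting paths. By \eqref{smodel}, the normal framings of the resulting traces differ along the arc by a full rotation. So the two classes give the two framings, which proves (a).

\emph{Step 2: families of admissible arcs.} Suppose the homotopy in (b) consists of admissible arcs. Choose the coordinates smoothly in $t$. For a fibration they are unique up to contractible choices and rotations of the $w$-plane, and these preserve $Q_0$.

Extend the connecting path of $b_0$ to all $t$. Because the framings correspond, the extension can be made to end at the connecting path of $b_1$. This gives a square in $Q$ whose sides $t=0,1$ lie in $Q_0$. The sides $x=\pm1$ can be homotoped into $Q_0$, keeping the corners fixed. The boundary of the square is then a loop in $Q_0$ that is contractible in $Q$. Changing the homotopy of one side by this loop makes the boundary contractible in $Q_0$. Step 1, with parameters, now gives a regular homotopy from $\theta_0$ to $\theta_1$ together with a family of bands from $b_0$ to $b_1$. Surgery on this family proves the claim.

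\emph{Step 3: arbitrary homotopies.} A generic one-parameter family of arcs is embedded, and its interiors miss $Z$ and the Lefschetz points. For sections this finishes the proof.

For a fibration, an admissible arc $\gamma$ carries a \emph{direction field} $(f\circ\gamma)'$. This is a nonvanishing section of $\gamma^*f^*TS^2$ whose end values lie in the line $\operatorname{im}df$. Suppose the direction fields of $b_0$ and $b_1$ are joined, along the homotopy, by fields of this kind. First make the arcs admissible near their ends. In the interior, the condition $\gamma'\notin\ker df$ removes a subspace of codimension two, so it is open and ample. Convex integration \cite{G} then approximates the homotopy by one through admissible arcs, and Step 2 applies.

In general, the two direction fields differ by rotations through multiples of $\pi$ at the two ends. It remains to show that such a rotation does not affect the equivalence class of $f[b]$.

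Use a flip to make a cusp near one end of $b$. Let $f^L$ be obtained by unsinking it in a ball $B$ disjoint from $b$. Slide the end of $b$ along the round locus through $B$, finishing with an arc disjoint from $B$. Do this once for $f$ and once for $f^L$, carrying the framing and the direction field along. This gives bands $b'$ and $b''$, both disjoint from $B$. By the case already proved, and because unsinking commutes with surgeries outside $B$,
\[f[b']\sim f[b]\sim f^L[b]\sim f^L[b'']\sim f[b''].\]
The bands $b'$ and $b''$ are homotopic as framed arcs, since $s(f)$ and $s(f^L)$ are joined in $B$ by a strip. But the image of $Z\cap B$ is an arc with one cusp for $f$, and a smooth embedded arc with the same ends for $f^L$. So the total turning of the line $\operatorname{im}df$ differs by $\pi$, and the direction fields of $b'$ and $b''$ differ by $\pi$ at the end that was moved. This applies to every direction field and to either end, which proves (b).
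\end{proof}

So $\theta[c]$ is defined up to equivalence for every framed arc $c$, and it has a representative that differs from $\theta$ only near $c$. If $\theta\sim\theta'$, then $\theta[c]\sim\theta'[c']$ for some $c'$. Indeed, $c$ can be carried along regular homotopies, and moved off any ball in which a sinking takes place.

\subsection{Births and merges are surgeries}\label{walls}
Say that a path $\theta_t$ \emph{crosses a wall} at $t=0$ if it is regular except at one point, near which it is a model with functions $h_t$, where $h_0$ has a nondegenerate critical zero at the origin and $\partial_th_t\neq0$. Births and merges are wall crossings, and so is the saddle in a surgery.

\begin{lemma}\label{wall}
Let $\theta_t$ cross a wall, and let $t\neq0$ be small.
\begin{enumerate}
\item[(a)] If the critical zero is a saddle, then for either sign of $t$ we have $\theta_{-t}\sim\theta_t[c]$. The trace of $c$ is the zero surface of the path from $\theta_t$ to $\theta_{-t}$.
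\item[(b)] Suppose it is an extremum, the small circle belongs to $Z(\theta_t)$, and $Z(\theta_{-t})\neq\emptyset$. Then $\theta_{-t}\sim\theta_t[c]$ for some framed arc $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shears $y\mapsto y-\lambda x$ preserve the form of the model. So does $(y,v)\mapsto(-y,-v)$, which changes the sign of $h$.

In case (a), use these to arrange that $h_t(0)>0$ and that $h_0$ has negative second derivative along the $x$-axis. The segment of that axis between the two branches of $\{h_t=0\}$ is then a band $c$. Its trace is the stated one, since both spin structures come from \eqref{smodel} in the same chart. Let $C$ be the origin.

In case (b), arrange that $h_0$ has a minimum. Choose an arc that leaves the origin along the $x$-axis and ends on the rest of the zero set. Apply Step 1 of Lemma \ref{arcs} to it, with $t$ as a parameter and no change near the origin. This extends the chart along a segment $C=[0,1]\times\{0\}$. We can choose the extension so that $h_0(x,0)$ is positive with one critical point for $0<x<1$, and so that $h_0=k(x)+y^2$ near the far end. The part of the axis between the small circle and the far end is a band $c$ for $\theta_t$.

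In both cases, $h_0\neq0$ on some nearby vertical translate $C'$ of $C$. Let $V$ be a thin rectangle around $C$, and take $t$ small compared with $V$. Surgery along $c$ replaces $h_t$ by a function $h'$ that equals $h_t$ outside $V$.

We first join $h'$ to $h_{-t}$ through functions having $0$ as a regular value. Let $\zeta$ be a cutoff function supported in $V$ and equal to $1$ near the origin, and put
\[H_\tau=h_\tau+\zeta\,(h_{-t}-h_\tau)\]
for $\tau$ between $-t$ and $t$. Where $\zeta=1$ this is $h_{-t}$, and elsewhere it is $C^1$-close to $h_0$. So $0$ is a regular value, and $H_{-t}=h_{-t}$. In $V$, the zero sets of $H_t$ and $h'$ both consist of two arcs in case (a) and of one arc in case (b), joining the same boundary points. They are therefore isotopic in $V$. Composing $h'$ with this isotopy and then interpolating linearly joins it to $H_t$.

Every function $H$ on the resulting path equals some $h_\tau$ outside $V$, and $|H-h_\tau|$ is bounded independently of $V$. To realize the path by structures, take a bump function $\nu(y)$ of integral one, supported near the height of $C'$. Define a compactly supported $\delta$ by
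\[\partial_y\delta=H-h_\tau-m(x)\nu(y),\qquad m(x)=\int(H-h_\tau)\,dy .\]
Both $m$ and $\delta$ are bounded by a constant times the height of $V$. For thin $V$, the term $m\nu$ creates no zeros, and $\theta_\tau^\delta$ is defined and has the zero set of $H$ in the chart. At the two ends of the path $m=0$, and the structures are $\theta_t[c]$ and $\theta_{-t}$. So $\theta_\tau^\delta$ is the required regular homotopy.
\end{proof}

Apply part (a), in the reverse direction, to the saddle of a surgery along $c$. This gives a framed arc $c^*$, whose trace is that of $c$ turned upside down, with
\begin{equation}\label{dual}
\theta[c][c^*]\sim\theta .
\end{equation}
In part (b) it follows that $\theta_t\sim\theta_{-t}[c']$ for some $c'$. Thus, as long as the zero sets are nonempty, crossing any wall in either direction is a surgery, up to equivalence.

\subsection{Removal of births and merges}\label{removal}
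A \emph{surface on $\theta$} is a compact spin surface $\Sigma$ with a map to $M$, whose boundary is divided into a bottom, identified with $Z(\theta)$, and a top. Every component is required to meet both. Such a surface is built on its bottom from 1-handles alone. Their cores are framed arcs, which can be made disjoint in $M$. Let $\theta[\Sigma]$ be the result of surgery along all of them.

\begin{lemma}\label{slides}
Up to equivalence, $\theta[\Sigma]$ depends only on the spin surface $\Sigma$ and on the homotopy class of its map to $M$, relative to the bottom.
\end{lemma}
\begin{proof}
Any two decompositions of $\Sigma$ into 1-handles differ by isotopies and handle slides. An isotopy, or a homotopy of the map to $M$, changes the arcs by homotopies, which can be performed one arc at a time. A slide is a homotopy of one arc, with its ends moving on the zero set of the structure obtained by surgery along all the others. In each case the framing is induced from $\Sigma$ throughout. Apply Lemma \ref{arcs}(b) to the structure obtained by surgery along the other arcs.
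\end{proof}

In the same way, an arc for $\theta[\Sigma]$ can be moved off the previous surgeries. So successive surgeries amount to surgery along the union of their traces.

\begin{lemma}\label{bordism}
If two surfaces $\Sigma,\Sigma'$ on $\theta$ are spin bordant over $M$ relative to their boundaries, then $\theta[\Sigma]\sim\theta[\Sigma']$.
\end{lemma}
\begin{proof}
Since $M$ is connected, the bordism can be taken connected. It then has a decomposition into 1-handles followed by 2-handles. Its middle level is obtained from each of $\Sigma$ and $\Sigma'$ by adding tubes. So it suffices to add one tube to $\Sigma$, along a path in $M$, with a spin structure that bounds on the meridian.

Move the feet of the tube close to the top of $\Sigma$. The new surface is $\Sigma$, followed by the trace of a framed arc $c$ along the path, followed by that trace upside down. The two framings of $c$ account for the two possible spin structures on the tube. Now \eqref{dual} gives $\theta[\Sigma][c][c^*]\sim\theta[\Sigma]$.
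\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We first connect $\theta_0$ to $\theta_1$ by equivalences and wall crossings.

For sections, take a generic homotopy. At a critical point of $t$ on its zero surface, two components of the section can be used as the coordinate $w$, and the third can be deformed to be independent of $w$. So these points are wall crossings.

For fibrations, we remove the Lefschetz points and then apply Theorem \ref{input}. Given a Lefschetz point with vanishing cycle $d$, perform a birth nearby. Over the inside of the new circle, the fiber gains a handle. One side of the circle has the belt circle $a$ of this handle as its vanishing cycle. The other side has a cycle $a'$, made of the core of the handle and a short arc between its feet. Position $d$ so that it crosses this short arc once, and push the Lefschetz point inside across the first side. Now $d$ meets $a'$ once, so the point can be sunk into the second side. Repeating this, and perturbing, leads to a wrinkled fibration.

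In either case we may assume that the zero set is never empty. It suffices to perform a small birth along a path of regular points, simultaneously for all $t$, and to undo it at both ends.

By Section \ref{walls}, every wall crossing is now a surgery. Hence $\theta_1\sim\theta_0[\Sigma]$ for some surface $\Sigma$ on $\theta_0$. The surface $\Sigma$ is the zero surface of a homotopy from $s(\theta_0)$ to $s(\theta_0[\Sigma])$. By Lemma \ref{stab} and the hypothesis, these two sections are matched. So $\Sigma$ is spin bordant to a union $A$ of annuli. Since $A$ has no handles, Lemma \ref{bordism} gives
\[\theta_1\sim\theta_0[\Sigma]\sim\theta_0[A]=\theta_0 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
By Proposition \ref{main} for sections, matching and regular homotopy are the same relation on sections with nonempty zero set. So Lemma \ref{stab} shows that the map in the theorem is well defined. Proposition \ref{main} for fibrations, with Lemma \ref{stab}, shows that it is injective.

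For surjectivity, fix a homotopy class and a section $s$. By Theorem \ref{input} and a birth, the class contains a fiber-connected fibration $f$ with nonempty round locus. Take the zero surface of a homotopy from $s(f)$ to $s$, and add tubes to obtain a connected surface $\Sigma$. Then $s(f[\Sigma])$ and $s$ are joined by a homotopy whose zero surface is bordant to the double of $\Sigma$ along its bottom. This double is bordant to a union of annuli, so the two sections are matched. Perturb $f[\Sigma]$ and unsink its cusps to obtain a broken Lefschetz fibration.

The statements about connected fibers follow from Section \ref{local}.
\end{proof}

\section{Applications}\label{apps}
\subsection{Simplified fibrations}
A fiber-connected broken Lefschetz fibration is \emph{simplified} if its round locus is a circle with embedded image, and all Lefschetz points lie on the side of higher genus. Every homotopy class contains one \cite{BS}. Its higher genus fiber carries $\pi_1(M)$, since $M$ is built on a neighborhood of that fiber from handles of index at least two.

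The \emph{flip and slip} \cite{B2,L} applies to a round circle whose image is embedded and bounds a disk of regular values, with connected fibers, on its lower genus side. One flips twice, and moves the two long arcs through each other across the disk. The image is again embedded, the genus over the disk has increased by two, and there are four cusps pointing out of the disk. After unsinking and pushing, this operation takes simplified fibrations to simplified fibrations. Up to isotopy it consists of two stabilizations.

Let $\F_1(M)\subset\F(M)$ consist of the classes with connected zero set.

\begin{cor}\label{simple}
Every element of $[M,S^2]\times\F_1(M)$ is represented by a simplified fibration. Two simplified fibrations represent the same element if and only if they become isotopic after finitely many flip and slip moves on each.
\end{cor}
\begin{proof}
By Theorem \ref{T}, two simplified fibrations with the same invariants become isotopic after $m$ and $n$ stabilizations. A simplified fibration with higher genus $g$ has $\chi(M)+4g-6$ Lefschetz points, and a stabilization adds two. So $m\equiv n\pmod 2$, and we may take both even. Stabilizations can be carried along isotopies, so they can be performed in pairs, each pair followed by a slip. The converse is immediate from Theorem \ref{T}.

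For existence, start with a simplified fibration $f$ in the given homotopy class. By the proof of Theorem \ref{T}, every class in $\F_1(M)$ is represented by some $f[\Sigma]$ with $\Sigma$ connected and with connected top. Such a surface is a sequence of pairs of 1-handles, the first splitting the circle and the second joining it again. It suffices to realize one pair by a passage between simplified fibrations.

Flip and slip, keeping the four cusps, and push the Lefschetz points to the higher genus side. The cusps now point into a disk whose fiber carries $\pi_1(M)$. So the first arc is homotopic to a curve joining two cusps over an embedded arc in that disk. Merge the cusps along this curve \cite{Lev,BeH}. By Lemma \ref{wall} this is surgery along the curve. Both framings occur, since the $w$-plane can be rotated through $\pi$ along it.

The result has two round circles, whose images bound disjoint disks of lower genus. Unsink the remaining cusps, and flip and slip each circle. Both circles now have cusps pointing into the annulus between them, whose fiber again carries $\pi_1(M)$. So the second surgery is a merge of cusps over an embedded arc across the annulus. It leaves a single circle with embedded image. Unsinking and pushing make the fibration simplified.
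\end{proof}

\subsection{Counting stable classes}
A round circle is \emph{untwisted} if the one-dimensional eigenbundle of the Hessian along it is orientable. Along the circle, $ds(f)$ is given by the Hessian. This loop of matrices is contractible in $GL_3(\R)$ exactly when the circle is untwisted. In that case the spin structure of Section \ref{zero} is the one given by the tangent framing. So the untwisted circles are exactly those whose spin structure does not bound.

The round locus is null-homologous, and its number of untwisted circles is congruent to $1+b_1+b^+$ modulo two \cite{BS}; for near-symplectic forms this parity is due to Gompf, see \cite{P2}. Hence a connected round locus has the bounding spin structure if and only if $b_1+b^+$ is odd.

\begin{cor}\label{count}
Let $\pi=\pi_1(M)$, and consider the stable isotopy classes of simplified fibrations in a fixed homotopy class of maps.
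\begin{enumerate}
\item[(a)] The free homotopy class of the round circle is an invariant. It can be any conjugacy class of $\pi$ contained in $[\pi,\pi]$.
\item[(b)] The classes with null-homotopic round circle form a torsor over $\Os_2(B\pi)$ if $b_1+b^+$ is odd, and over $H_2(\pi;\Z)$ if it is even.
\end{enumerate}
In particular, if $M$ is simply connected, there are two classes when $b^+$ is odd and one when $b^+$ is even.
\end{cor}
\begin{proof}
By Corollary \ref{simple}, this is a statement about $\F_1(M)$. Any two null-homologous loops cobound a connected oriented surface in $M$, and the spin structure of one extends over it. Surgery along this surface proves (a). This part also follows from \cite{BS}.

For (b), take two sections with null-homotopic zero circles. The circles have the same spin type, so they cobound a spin annulus over $M$. Gluing it to the zero surface of a homotopy gives an element of $\Os_2(M)$. This element is well defined modulo the subgroup $T$ of tori swept out by self-homotopies of the spin circle. It lies in $T$ exactly when the sections are matched, and it is additive. Every value occurs, by surgery along the connected sum of an annulus and a closed surface. So the classes form a torsor over $\Os_2(M)/T$.

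Because the circle is null-homotopic, $T$ is generated by spheres and by products $Z\times\lambda$, where $Z$ is mapped to a point and $\lambda$ is a loop in $M$ with either spin structure. The quotient of $\Os_2(M)$ by the spheres is $\Os_2(B\pi)$, since $B\pi$ is obtained from $M$ by attaching cells of dimension at least three. If $Z$ bounds, the products vanish. If it does not, they generate the terms $H_1(\pi;\Z/2)$ and $\Z/2$ of the Atiyah--Hirzebruch filtration, and the quotient is $H_2(\pi;\Z)$.
\end{proof}

In the simply connected case, the two classes are distinguished by the Arf invariant of the zero surface. One passes between them by a single pair of merges.

\begin{cor}\label{conj}
The following are equivalent.
\begin{enumerate}
\item[(i)] Any two homotopic simplified broken Lefschetz fibrations of $M$ are related by isotopies, flip and slip moves and their inverses.
\item[(ii)] The group $\pi_1(M)$ is cyclic and $b_1+b^+$ is even.
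\end{enumerate}
When these fail, every homotopy class of maps contains a pair of simplified fibrations that are not so related.
\end{cor}
\begin{proof}
The group $\Os_2(B\pi)$ is never zero. So by Corollary \ref{count}, there is a single class exactly when $[\pi,\pi]$ is trivial, $b_1+b^+$ is even, and $H_2(\pi;\Z)=0$. For a finitely generated abelian group, $H_2(\pi;\Z)=\Lambda^2\pi$ vanishes if and only if $\pi$ is cyclic.
\end{proof}

\begin{rmk}
Corollary \ref{conj} compares maps on a fixed manifold. If $\pi$ is nonabelian, the conjecture fails even up to diffeomorphism, since one round circle can be null-homotopic and another essential.
\end{rmk}

\section{Questions}
\subsection{Embedded critical images}
The isotopy in Corollary \ref{simple} has connected fibers and a single round circle, but the image of that circle may cross itself along the way. This paper does not show that the crossings can be avoided. If they can, then stabilized simplified fibrations with the same invariants would have Hurwitz equivalent monodromies. The negative part of Corollary \ref{conj} applies equally to this finer relation.

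\subsection{The action of diffeomorphisms}
For simply connected $M$ with $b^+$ odd, the orientation-preserving diffeomorphisms act on the two-element set $\F_1(M)$. Is this action the sign of the determinant on a maximal positive subspace of $H^2(M;\R)$? If so, the two stable classes on the K3 surface could not be exchanged by any diffeomorphism.

\subsection{The number of stabilizations}
The proof gives no bound on the number of stabilizations it uses. Is this number unbounded among simplified fibrations of a fixed manifold with the same genus and the same invariants?

\begin{thebibliography}{ADK}
\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005), 1043--1114.
\bibitem[BaH]{BaH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).
\bibitem[B1]{B1} R. \.{I}. Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. 240 (2009).
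\bibitem[B2]{B2} R. \.{I}. Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008).
\bibitem[BS]{BS} R. \.{I}. Baykur and O. Saeki, \emph{Simplifying indefinite fibrations on 4-manifolds}, Trans. Amer. Math. Soc. 376 (2023); arXiv:1705.11169.
\bibitem[BeH]{BeH} S. Behrens and K. Hayano, \emph{Elimination of cusps in dimension 4 and its applications}, Proc. London Math. Soc. 113 (2016); arXiv:1210.5948.
\bibitem[E]{E} Y. Eliashberg, \emph{Surgery of singularities of smooth mappings}, Math. USSR Izv. 6 (1972).
\bibitem[GK]{GK} D. Gay and R. Kirby, \emph{Indefinite Morse 2-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015).
\bibitem[G]{G} M. Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem[L]{L} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009); arXiv:0712.2202.
\bibitem[Lev]{Lev} H. Levine, \emph{Elimination of cusps}, Topology 3, suppl. 2 (1965).
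\bibitem[P1]{P1} T. Perutz, \emph{Lagrangian matching invariants for fibred four-manifolds: I}, Geom. Topol. 11 (2007).
\bibitem[P2]{P2} T. Perutz, \emph{Zero-sets of near-symplectic forms}, J. Symplectic Geom. 4 (2006); arXiv:math/0601320.
\bibitem[S]{S} O. Saeki, \emph{Elimination of definite fold}, Kyushu J. Math. 60 (2006).
\bibitem[W1]{W1} J. Williams, \emph{The $h$-principle for broken Lefschetz fibrations}, Geom. Topol. 14 (2010); arXiv:0905.0502.
\bibitem[W2]{W2} J. Williams, \emph{Uniqueness of surface diagrams of smooth 4-manifolds}, arXiv:1103.6263.
\end{thebibliography}

\end{document}
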